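# Critical velocity of a large object in a dilute quantum fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary flow past an impenetrable object of arbitrary smooth shape is studied using the three-dimensional Gross–Pitaevskii equation. We follow the stable laminar flow from rest to the critical velocity at which it ends. In the limit of a large object, we prove that the flow ends when its largest local Mach number reaches one. We also prove that the boundary layer at a hard wall does not lower the Landau velocity, and that roughness of arbitrarily small relative height can make the critical velocity arbitrarily small.

## 1. Introduction

An object moving through a superfluid feels no drag below a critical velocity, and sheds vortices above it. Winiecki, McCann and Adams [1] computed this velocity for spheres and surface bumps in the Gross–Pitaevskii model. They found that it falls with increasing size, towards about 0.55 of the speed of sound.

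The accepted explanation, due to Frisch, Pomeau and Rica [2], is that laminar flow fails when the local flow speed reaches the local speed of sound. This *sonic criterion* has been applied to spheres [3], discs [4], penetrable barriers [5] and corners [6], and simulations show a further reduction over rough surfaces [7]. Calculations of the surface modes of a hard wall indicate that they do not lower the threshold [8,9].

Less has been proved. Lin and Wei [10] constructed vortex-free flows past large objects at each fixed speed below the sonic threshold. Their theorem is for Neumann walls, and they also discuss Dirichlet walls. They note that the regime near the threshold requires new tools. Upper bounds on the critical velocity for general obstacles have recently been obtained in one dimension [11]. We know of no proof in three dimensions that laminar flow ends at the sonic point.

In this paper, we prove the sonic criterion for impenetrable objects. The difficulty is that the hydrodynamic equations lose ellipticity at the sonic point. We overcome it with a fourth-order energy identity, which bounds the velocity gradient of a stable flow up to and including that point. The use of stability to bound an $L^4$ norm is in the spirit of Schoen, Simon and Yau [12]. Finally, we apply the result to rough surfaces.

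## 2. Analytical method

Lengths and velocities are measured in units of the healing length and the speed of sound. Let $K\subset\mathbb R^3$ be the closure of a smooth bounded open set with connected exterior. The fluid occupies $\Omega=\mathbb R^3\setminus RK$, with $R$ large. After removal of a plane-wave factor, the stationary equation of [1] becomes

$$-\tfrac12\nabla^2\Psi+|\Psi|^2\Psi=B\Psi,\qquad \Psi|_{\partial\Omega}=0,\qquad B=1+\tfrac12v^2. \tag{1}$$

The velocity at infinity is $U=ve_z$, with $0\le v<1$. With $\Psi=fe^{i\varphi}$, $\rho=f^2$ and $u=\nabla\varphi$, Eq. (1) reads

$$\nabla\cdot(\rho u)=0,\qquad \tfrac12|u|^2+\rho-B=\frac{\nabla^2f}{2f}. \tag{2}$$

These are the Euler–Lagrange equations of

$$\mathcal E=\int\Big[\frac{|\nabla\rho|^2}{8\rho}+\tfrac12\rho|\nabla\varphi|^2+\tfrac12\rho^2-B\rho\Big].$$

For $\delta\rho=\rho s$ and $\delta\varphi=b$, the second variation is

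$$Q(s,b)=\int q,\qquad q=q_0+2\rho s\,u\cdot\nabla b,\qquad q_0=\rho\big(|\nabla b|^2+\rho s^2+\tfrac14|\nabla s|^2\big).$$

The linearized equations are

$$\nabla\cdot(\rho\nabla b+\rho su)=0,\qquad -\frac{\nabla\cdot(\rho\nabla s)}{4\rho}+\rho s+u\cdot\nabla b=0. \tag{3}$$

They are equivalent to the linearization of (1) with $\delta\Psi=\Psi(s/2+ib)$.

Let $d$ be the distance to the wall. Fix a smooth nondecreasing function $\tau(d)$, equal to $d$ for $d\le\frac12$ and to 1 for $d\ge1$. A *laminar flow* is a solution $\Psi=\tau e^{a+i\theta+ivz}$ with $(a,\theta)$ in the space $\mathcal X$ of real pairs satisfying

$$\tau a\in H^5,\qquad \tau\theta\in L^6,\qquad \nabla(\tau\theta)\in H^4,\qquad \tau a=\tau\theta=0\ \text{ on }\partial\Omega.$$

For a solution, $a$ and $\theta$ are smooth up to the wall, and (2) shows that $u$ is tangential there.

A flow is *stable* if $Q\ge0$ for all $(s,b)$ that are smooth on $\bar\Omega$ and have bounded support. It is *strictly stable* if $Q\ge c\|(s,b)\|^2$ for some $c>0$, where $\|(s,b)\|^2=\int\tau^2(s^2+|\nabla s|^2+|\nabla b|^2)$. Hardy's inequality along the normals gives

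$$\int\tau^2s^2\le C\int\big(\tau^4s^2+\tau^2|\nabla s|^2\big), \tag{4}$$

so the positive ground state at $v=0$ is strictly stable.

After division by $e^{a+i\theta+ivz}$, the real and imaginary parts of (1) define a smooth map from $\mathcal X\times\mathbb R$ to $H^3\times(H^3\cap\dot H^{-1})$. At a strictly stable flow its derivative in $(a,\theta)$ is invertible, by the Lax–Milgram lemma and local elliptic estimates. The ground state therefore continues to a unique maximal curve of strictly stable laminar flows, $0\le v<v_c(R)$. This is the *laminar branch*, and $v_c(R)$ is the *critical velocity*.

Dropping the right side of the second equation in (2) gives the classical flux $j(u)=(B-\frac12|u|^2)u$ and the sonic speed $c_*=\sqrt{2B/3}$. A *potential flow* past $K$ is a gradient field $u$ outside $K$ such that

$$u-U\in L^2,\qquad |u|\le c_*,\qquad \int j(u)\cdot\nabla b=0\quad\text{for all }b\in C_c^\infty(\mathbb R^3).$$

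For $|u|,|u'|\le c_*$ we have

$$(j(u')-j(u))\cdot(u'-u)\ge\tfrac14|u'-u|^4+|u\times u'|^2. \tag{5}$$

To see this, put $e=u'-u$ and $u_t=u+te$. Then $e\cdot Dj(u_t)e=\frac32(c_*^2-|u_t|^2)|e|^2+|u\times u'|^2$ and $c_*^2-|u_t|^2\ge t(1-t)|e|^2$. Integration over $t$ gives (5).

By (5), there is at most one potential flow at each speed. Let $M(v)\le1$ be the essential supremum of its Mach number $|u|/\sqrt{B-|u|^2/2}$. Define

$$v_-=\sup\{v<1:\text{ potential flows with }M<1\text{ exist at all speeds in }[0,v]\},$$

$$v_+=\sup\{v<1:\text{ potential flows exist at all speeds in }[0,v]\}.$$

Strictly subsonic flows exist at small speeds [13], so $v_->0$.

**Theorem.** *For every shape $K$ the following hold.*

1. $v_-\le\liminf_{R\to\infty}v_c(R)\le\limsup_{R\to\infty}v_c(R)\le v_+<1$.
2. *If $R\to\infty$, $v_R<v_c(R)$ and $v_R\to v$, then the velocity $u(Rx)$ on the laminar branch converges uniformly, up to the wall, to the potential flow of speed $v$.*
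3. *Every limit point $v_\infty$ of $v_c(R)$ satisfies $M(v_\infty)=1$.*

*In particular, the largest Mach number at the end of the laminar branch tends to one.*

Unless indicated by a subscript, constants below are independent of $R$ and $v$.

## 3. Uniform flow and the plane wall

Let $n=B-\frac12|p|^2$, and suppose that $m=|p|/\sqrt n\le1$. The *uniform states* are the bulk state $\sqrt n\,e^{ip\cdot x}$ and the wall state $\sqrt n\tanh(\sqrt n\,y)e^{ip\cdot x}$ in $y>0$, with $p$ parallel to the wall.

**Lemma 1.** *For a wall state there is a vector field $F$, quadratic in $(s,\nabla b)$, such that $|F|\le C\rho(s^2+|\nabla b|^2)$ and $q-\nabla\cdot F\ge(1-m)q_0$.*

*Proof.* Scale to $n=1$, $f=\tanh y$ and $p=me_z$. Since $q$ is affine in $m$, it suffices to treat $m=1$ and then multiply $F$ by $m$. Put

$$S=1+\frac{yf'}{f},\qquad G=f-yf',\qquad g=\frac{G}{f^2S},\qquad T=\frac sS.$$

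Concavity of $f$ gives $g\ge0$. For $y>0$, the inequality $g<1$ is equivalent to $f<y(1+f)^2$, which holds because $f<y$. Direct differentiation gives

$$G'=2f^2(S-1),\qquad \tfrac14(f^2S')'=f^4S-f^2.$$

Take $F_x=0$, $F_y=GTb_z+(\frac14f^2SS'+\frac12G)T^2$ and $F_z=-GTb_y$. Expanding with these two relations gives

$$q-\nabla\cdot F=f^2\Big[\big(b_z+T-\tfrac12gST_y\big)^2+\big(b_y+\tfrac12gs_z\big)^2+\tfrac14(1-g^2)\big(S^2T_y^2+s_z^2\big)+b_x^2+\tfrac14s_x^2\Big]. \tag{6}$$

The right side is nonnegative. The bound on $F$ holds because $g$, $S$ and $S'$ are bounded. ∎

Flow along a hard wall is therefore stable all the way to the bulk speed of sound, as the calculations in [1,8] indicated.

**Lemma 2.** *Let $(r,\beta)$ be a smooth solution of (3) about a uniform state, with all derivatives polynomially bounded. Put $W=(r,\nabla\beta)$.*

(a) *In the bulk, if $\int(1+|x|)^{-4}|W|^4<\infty$, then $W$ is constant and $nr+p\cdot\nabla\beta=0$.*

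(b) *At a wall, if $\int(1+|x|)^{-3}|W|^4<\infty$, then $W=0$.*

*Proof.* (a) The symbol of (3) has determinant proportional to $|k|^2(n+\frac14|k|^2)-(p\cdot k)^2\ge\frac14|k|^4$. Hence $W$ is a polynomial, and the integral condition forces it to be constant. The last relation follows from (3).

(b) Scale as before. The functions $A_1=fr/2$ and $A_2=f\beta$ vanish at $y=0$ and satisfy

$$(-\tfrac12\nabla^2+3f^2-1)A_1+m\partial_zA_2=0,\qquad(-\tfrac12\nabla^2+f^2-1)A_2-m\partial_zA_1=0.$$

For each tangential wavevector $k\ne0$, this is a self-adjoint Dirichlet operator on the half-line. By the determinant in (a), zero lies outside its essential spectrum.

An element of its kernel decays exponentially and has zero tangentially averaged $Q$. If $m<1$, it vanishes by Lemma 1. If $m=1$, Eq. (6) gives $T_y=0$, hence $T=0$, and then $b=0$. The operator is therefore invertible. Its inverse is smooth in $k$ and preserves rapid decay in $y$.

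Consequently, any test function whose tangential Fourier transform has compact support in $\{k\neq0,\ y>0\}$ is the image of a rapidly decreasing function vanishing at $y=0$. By Green's formula, the transform of $(A_1,A_2)$ is supported at $k=0$. Thus $W$ is polynomial in the tangential variables, and the integral condition makes it independent of them.

The tangential gradient of $\beta$ is then constant, and the integral condition makes it zero. Equation (3) reduces to $(f^2\beta')'=0$ and $(f^2r')'=4f^4r$. Since $f(0)=0$, we obtain $\beta'=0$, and any nonzero $r$ grows exponentially. Hence $W=0$. ∎

## 4. Flow past a large object

We measure the local departure of a laminar flow from the uniform states by

$$D=\sup_\Omega\Big[|\nabla u|+(|u|^2-c_*^2)_++\tau^{-1}\big|f-\sqrt n\tanh(\sqrt n\,d)\big|\Big],\qquad n=(B-\tfrac12|u|^2)_+.$$

This quantity is continuous along the branch. If $D$ is small, $f$ is comparable to $\tau$, and elliptic estimates for (1) bound $a$, $u$ and all their derivatives uniformly.

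When $R\to\infty$, we can therefore take smooth *local limits* about any sequence of points, after passing to a subsequence and adjusting the phase. For such a sequence of flows, $D\to0$ if and only if every local limit is a uniform state.

**Lemma 3.** *For each $\kappa>0$ there are $\delta,c_\kappa>0$ such that $D\le\delta$, $R\ge1/\delta$ and $\sup|u|^2\le c_*^2-\kappa$ imply $Q\ge c_\kappa\|(s,b)\|^2$.*

*Proof.* Take a partition of unity $\chi_i$ on a large scale $L$, with bounded overlap and $|\nabla\chi_i|\le C/L$. On patches with $d\ge L$, we have $q\ge(1-m)q_0$ pointwise, for some $m<1$ depending only on $\kappa$.

On each remaining patch, use coordinates normal to the wall. For fixed $L$ and $\delta\to0$, $q$ differs from the form of a wall state with Mach number at most $m$ by $o(1)\tau^2(s^2+|\nabla s|^2+|\nabla b|^2)$. Apply Lemma 1 and integrate $\chi_i\nabla\cdot F$ by parts. There is no boundary term, since $F=0$ at the wall. Summing and using (4),

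$$Q\ge\big(c(1-m)-C/L-o(1)\big)\|(s,b)\|^2.$$

Choose $L$ large and then $\delta$ small. ∎

We now differentiate the flow along two families of vector fields $Y$.

- *Interior fields.* For $\ell=d(x_0)\ge2$, $Y$ is a coordinate vector $e_i$ times a cutoff. The cutoff equals one within distance $\ell/4$ of $x_0$ and vanishes beyond $\ell/2$.
- *Wall fields.* For $\ell=R$, $Y=\chi(d/R)\,(e_i-(\partial_id)\nabla d)$. Here $\chi=1$ near zero, and $\chi(d/R)$ is supported where $d$ is smooth.

In both cases $Y\cdot\nabla\tau=0$, $|\nabla^kY|\le C_k\ell^{-k}$, and $Y$ is supported in a ball of radius $C\ell$. Define

$$r=\frac{Y\cdot\nabla\rho}{\rho},\qquad\beta=Y\cdot u,\qquad w=\nabla\beta,\qquad W=(r,w),$$

$$Z=|\nabla W|+|\rho r+u\cdot w|+\mathbf 1_{\{d<2\}}|W|.$$

**Lemma 4.** *For each $\eta>0$ there is $\delta>0$ such that $D\le\delta$ and $R\ge1/\delta$ imply*

$$\|Z\|_4\le\eta\|W\|_4+C_\eta\ell^{-1/4}.$$

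*Proof.* The function $Y\cdot\nabla\Psi=\Psi(r/2+i\beta)$ vanishes at the wall. It solves the linearization of (1) with source $-\frac12[\nabla^2,Y\cdot\nabla]\Psi$, which is $O(1/\ell)$ together with its derivatives.

Let $h$ be $\ell^{-1}$ times the indicator of a ball of radius $C\ell$ containing the 4-neighbourhood of the support of $Y$. Then $\|h\|_4\le C\ell^{-1/4}$. A constant may be subtracted from $\beta$, because $i\Psi$ solves the homogeneous equation. Poincaré's inequality and local elliptic estimates then give

$$|\nabla^kW(x)|\le C_k\big\||W|+h\big\|_{L^4(\Omega\cap B_2(x))}. \tag{7}$$

Consider the inequality

$$Z(x_0)^4\le\eta'\int(1+|x-x_0|)^{-\alpha}\big(|W|^4+\delta^{-1}h^4\big)\,dx. \tag{8}$$

We make two claims.

- For any $\eta'>0$, (8) holds with $\alpha=4$ at all points with $d(x_0)\ge L$, provided $L$ is large and $\delta$ is small.
- For any $\eta'>0$ and any $L$, (8) holds with $\alpha=3$ at all points with $d(x_0)\le L$, provided $\delta$ is small.

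If either claim fails, take counterexamples with $\delta\to0$, and with $L\to\infty$ in the first case. Divide $(r,\beta)$ and the source by $Z(x_0)$. The weighted integral of $|W|^4$ is then bounded, and the source tends to zero locally. By (7), a subsequence converges smoothly to a solution of (3) about a uniform state. Lemma 2 shows that $Z(x_0)\to0$, contradicting the normalization $Z(x_0)=1$.

Now integrate (8) over $x_0$. The weight with $\alpha=4$ is integrable over $\mathbb R^3$. The weight with $\alpha=3$ has integral at most $C_L$ over the layer $d\le L$, since this layer meets a ball of radius $t\ge1$ in volume at most $C_Lt^2$. Choosing the second value of $\eta'$ after $L$ proves the lemma. ∎

## 5. Energy and stability

The following estimate requires no margin below the sonic speed.

**Lemma 5.** *There is $\delta_0>0$ such that every stable laminar flow with $D\le\delta_0$ and $R\ge1/\delta_0$ satisfies*

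$$\|W\|_4\le C\ell^{-1/4} \tag{9}$$

*for both families of fields $Y$.*

*Proof.* Let $\Phi_t$ be the flow of $Y$, which preserves $\Omega$ and $\tau$. Let $\mathcal E(t,\cdot)$ be the energy computed with the pulled-back Euclidean metric, on a fixed large ball containing the support of $Y$. Consider the curve

$$\gamma(t)=(t,\ \rho\circ\Phi_t,\ \varphi\circ\Phi_t).$$

At $t=0$ we have $\dot\gamma=(1,\rho r,\beta)$ and $\ddot\gamma=(0,\zeta)$, where $\zeta$ is an admissible variation. Write $\mathcal E^{(k)}$ for the $k$th derivative in all variables, including $t$, and regard $Q$ as a bilinear form on variations.

The pulled-back flow is a critical point for every $t$. Differentiating this fact twice gives, for any fixed variation $\sigma$,

$$\mathcal E^{(2)}[\dot\gamma,\sigma]=0,\qquad\mathcal E^{(3)}[\dot\gamma,\dot\gamma,\sigma]=-Q(\zeta,\sigma). \tag{10}$$

By (10), the second, third and fourth derivatives of $\mathcal E(\gamma(t))$ are

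$$\mathcal E^{(2)}[\dot\gamma^2],\qquad\mathcal E^{(3)}[\dot\gamma^3],\qquad\mathcal E^{(4)}[\dot\gamma^4]-3Q(\zeta,\zeta).$$

But $\mathcal E(\gamma(t))$ is constant, by a change of variables. Therefore

$$3Q(\zeta,\zeta)=\mathcal E^{(4)}[\dot\gamma^4]. \tag{11}$$

Put $N=\|W\|_4$, $P=\|\nabla W\|_4$ and $\varepsilon=\ell^{-1/4}$. Each explicit $t$ derivative of the energy density contributes a factor $O(1/\ell)$, supported in a volume $O(\ell^3)$. Each derivative along $(\rho r,\beta)$ contributes $O(|W|+|\nabla W|)$. By Hölder's inequality, the terms of (11) containing a $t$ derivative total at most

$$E=C\varepsilon(N+P+\varepsilon)^3.$$

Apart from the quantum term $|\nabla\rho|^2/8\rho$, the energy density is a cubic polynomial in $(\rho,\nabla\varphi)$. Along $\rho(1+\lambda r)$, the second $\lambda$ derivative of the quantum term is $\frac14\rho|\nabla r|^2(1+\lambda r)^{-3}$. Its third and fourth derivatives at $\lambda=0$ are thus $-\frac34\rho r|\nabla r|^2$ and $3\rho r^2|\nabla r|^2$. Equation (11) gives

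$$Q(\zeta,\zeta)\le CN^2P^2+E.$$

Now choose $\sigma=(\rho|w|^2,0)$, so that $Q(\sigma,\sigma)\le C(N^4+N^2P^2)$. In $\mathcal E^{(3)}[\dot\gamma,\dot\gamma,\sigma]$, the kinetic term contributes exactly $\int\rho|w|^4$. The quantum term contributes $O(N^2P^2)$, and the $t$ derivatives contribute $O(E)$. Stability allows us to apply the Cauchy–Schwarz inequality to $Q$ in (10):

$$\int\rho|w|^4\le C(N^2P^2+E)^{1/2}(N^4+N^2P^2)^{1/2}+C(N^2P^2+E). \tag{12}$$

Since $\rho$ is bounded below for $d\ge2$, the definition of $Z$ also gives

$$N\le C\Big(\int\rho|w|^4\Big)^{1/4}+C\|Z\|_4. \tag{13}$$

Apply Lemma 4 with a small $\eta$, and suppose that $N>(1+C_\eta)\varepsilon/\eta$. Then $P\le\|Z\|_4\le2\eta N$ and $\varepsilon\le\eta N$. Equation (12) gives $\int\rho|w|^4\le C\eta^{1/2}N^4$, and (13) gives $N\le C\eta^{1/8}N$, with $C$ independent of $\eta$. This is impossible once $\eta$ is fixed small enough. ∎

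**Lemma 6.** *As $R\to\infty$, $D\to0$ uniformly along the laminar branch.*

*Proof.* First take any sequence of stable flows with $D\le\delta_0$ and $R\to\infty$, and consider a local limit.

If the base points recede from the wall, (9) for interior fields shows that $\rho$ and $u$ are constant in the limit. Otherwise, (9) for wall fields shows that the limit has the form $f(y)e^{i(p\cdot x+\varphi_0(y))}$, with $p$ tangential. The continuity equation gives $f^2\varphi_0'=0$. The remaining equation, $-\frac12f''+f^3=nf$, has only one bounded positive solution with $f(0)=0$, namely $\sqrt n\tanh(\sqrt n\,y)$.

Stability passes to the limit. Testing it with long waves far from any wall gives $|p|^2\le n$. Every local limit is thus a uniform state, and $D\to0$. In particular, for large $R$, a stable flow with $D\le\delta_0$ has $D\le\delta_0/2$.

It remains to start the branch. The ground state satisfies $0<f\le1$. By the comparison principle it dominates the ground state of every ball in $\Omega$, so its local limits are positive. The only positive bounded solutions of $-\frac12\nabla^2f+f^3=f$ are $1$ in $\mathbb R^3$ and $\tanh y$ in a Dirichlet half-space [14]. Hence $D\to0$ at $v=0$.

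By continuity, $D\le\delta_0$ along the whole branch, and the first part of the proof applies. ∎

## 6. The critical velocity

**Convergence to potential flow.** Take flows on the branch with $R\to\infty$ and speeds tending to a limit below one. Equation (9) and Morrey's inequality give

$$|u(x)-u(x')|\le C\Big(\frac{|x-x'|}{d(x)}\Big)^{1/4}\qquad\text{for }d(x)\ge2,\ |x-x'|\le\tfrac14d(x). \tag{14}$$

For the wall fields they give

$$|(Y\cdot u)(x)-(Y\cdot u)(x')|\le C\big(|x-x'|/R\big)^{1/4}. \tag{15}$$

By (14), a subsequence of $u(Rx)$ converges locally uniformly outside $K$. By Lemma 6, the limit satisfies $|u|\le c_*$ and has density $B-\frac12|u|^2$. The weak continuity equation passes to the limit by dominated convergence.

To control the far field, put $\tilde\rho=\rho-1$ and $\tilde u=u-U=\nabla\theta$. Since $\theta$ oscillates by $O(R)$ on the wall, the continuity equation gives

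$$\Big|\int_\Omega(\rho u-U)\cdot\tilde u\Big|=\Big|\int_{\partial\Omega}\theta\,U\cdot\nu\Big|\le CR^3,$$

where $\nu$ is the unit normal. Let $\chi$ be a cutoff on scale $R$ that vanishes for $d\le R$ and equals one for $|x|\ge CR$. Multiplying the second equation in (2) by $\chi\tilde\rho$ and integrating by parts gives

$$\int\chi\tilde\rho\big(\tfrac12|u|^2-\tfrac12v^2+\tilde\rho\big)=-\tfrac12\int\chi(1+f^{-2})|\nabla f|^2+O(R^2)\le CR^2.$$

Adding the two estimates, and using boundedness where $\chi<1$, we obtain

$$\int\chi\Big[\big(|\tilde u|^2+2\tilde\rho\,U\cdot\tilde u+\tilde\rho^2\big)+\big(\rho|\tilde u|^2+2\tilde\rho\,u\cdot\tilde u+\tilde\rho^2\big)\Big]\le CR^3.$$

The first bracket is at least $(1-v)(|\tilde u|^2+\tilde\rho^2)$. The second is at least $-o(1)(|\tilde u|^2+\tilde\rho^2)$, because $|u|^2\le\rho+o(1)$ on the support of $\chi$. Hence $u(Rx)-U$ is bounded in $L^2$, and the limit is the unique potential flow. This bound and (14) also make $u(Rx)-U$ uniformly small at large $|x|$.

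Near the wall, (15) controls the tangential velocity. We claim that the normal velocity tends to zero along any sequence of points with $d/R\to0$. If $d$ stays bounded, this follows from Lemma 6.

If $d\to\infty$, rescale by $d$ about the nearest wall point. By (14) and (15), the limit is a gradient field in a half-space with constant tangential part, so it depends only on $y$. The weak continuity equation, with test functions that need not vanish at the wall, makes its normal flux zero. Its density is at least $2B/3$, so its normal velocity is zero. The convergence is therefore uniform.

**Upper bound.** For every $v<\limsup v_c(R)$, the preceding argument produces a potential flow of speed $v$. Thus $\limsup v_c(R)\le v_+$.

Suppose that potential flows $u=U+\nabla\theta$, with $\theta\in L^6$, existed for a sequence $v\to1$. As above, $\int(j(u)-U)\cdot\nabla\theta\le C$. By (5), $\theta_x$ and $\theta_y$ are bounded in $L^2$, and $\nabla\theta$ is bounded in $L^4$. Extend $\theta$ into $K$ with bounded gradient. The anisotropic Sobolev inequality [15] gives

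$$\|\theta\|_{12}^3\le C\|\theta_x\|_2\|\theta_y\|_2\|\theta_z\|_4\le C.$$

Since $c_*\to1$, a locally uniform limit of $\theta$ has $\theta_z\le0$ outside $K$. It lies in $L^{12}$, so it vanishes on almost every line parallel to $e_z$ that misses $K$. Outside a cylinder containing $K$, we therefore have $u\to e_z$ weakly. The convergence is locally strong, because $|u|\le c_*\to1$.

Let $J$ be a weak limit of $j(u)$, extended by zero in $K$. It is divergence-free, satisfies $|J|\le1$ and $J-e_z\in L^4$, and equals $e_z$ outside the cylinder. The flux deficit $\iint(1-J_z)\,dx\,dy$ is then independent of $z$ and belongs to $L^4(dz)$, so it vanishes. But its integrand is nonnegative and equals one in $K$. This contradiction proves $v_+<1$ and completes part 2 of the theorem.

**The end of the branch.** Let $v_c(R)\to v_\infty$ along a sequence, and suppose that $M(v_\infty)<1$. By part 2 there is $\kappa>0$ such that, for large $R$ in the sequence, all flows with $v_c(R)-1/R<v<v_c(R)$ satisfy $\sup|u|^2\le c_*^2-\kappa$. By Lemmas 3 and 6, they are strictly stable with a common constant.

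Fix such an $R$. The derivative $(2\partial_va,\partial_v\theta)$ solves the linearized problem with right side

$$(s,b)\mapsto-\int\rho\,(b_z+s\theta_z).$$

Writing $\int\rho b_z=\int(\rho-\tau^2)b_z-\int b\,\partial_z\tau^2$ shows that this functional has norm at most $C_R(1+\|(a,\theta)\|_{\mathcal X})$. Uniform coercivity and local elliptic estimates, whose coefficients are controlled by $D$, give

$$\|\partial_v(a,\theta)\|_{\mathcal X}\le C_R\big(1+\|(a,\theta)\|_{\mathcal X}\big).$$

By Grönwall's inequality, the branch has a limit in $\mathcal X$ as $v\uparrow v_c(R)$. This limit is strictly stable, so the branch continues past $v_c(R)$, contradicting maximality.

Hence $M(v_\infty)=1$, which also gives $v_\infty\ge v_-$. The theorem is proved. ∎

The upper bound used only $Q\ge0$ and continuity. It therefore applies to any continuous path of stable laminar flows starting from the ground state, even one that passes through degenerate points.

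## 7. Flow past a rough surface

The bumps studied in [1] reduce the critical velocity by about one half. For other kinds of roughness there is no positive lower limit.

**Corollary.** *For every $K$ and $\epsilon>0$ there is a smooth body $K'\supset K$, diffeomorphic to $K$ and within distance $\epsilon$ of it, for which $\limsup_{R\to\infty}v_c(R)<\epsilon$.*

*Proof.* Fix $0<v<\min(\epsilon,v_-)$, and let $u=\nabla\varphi$ be the potential flow past $K$. It is analytic and not identically zero. We can therefore choose a small flat screen $\Sigma$, standing on the wall and lower than $\epsilon/2$, across which the normal flux does not vanish identically.

Form $K_k$ by attaching a row of $k$ parallel round bristles with their axes in $\Sigma$. Give them diameters of order $1/k$ and gaps of order $1/k^2$, and round their tips and roots. Their volume tends to zero, and so does the uncovered area of $\Sigma$.

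Suppose that potential flows $u_k=\nabla\varphi_k$ of speed $v$ exist past $K_k$ for arbitrarily large $k$. A chord through a bristle can be replaced by a detour at most a fixed multiple longer. Since $|u_k|\le c_*$, the potentials $\varphi_k$ extend into the bristles with uniformly bounded gradient. Testing both weak equations with $\varphi_k-\varphi$ gives

$$\int_{\mathbb R^3\setminus K_k}(j(u_k)-j(u))\cdot(u_k-u)=\int_{K_k\setminus K}j(u)\cdot\nabla(\varphi_k-\varphi)\to0.$$

By (5), $j(u_k)$, extended by zero, converges locally in $L^1$ to $j(u)$. These fields are divergence-free, so their normal fluxes across $\Sigma$ converge as distributions. But the flux of $j(u_k)$ is bounded and confined to the gaps, so it tends to zero. This contradicts the choice of $\Sigma$.

Thus $v_+\le v$ for the body $K_k$ when $k$ is large, and the theorem applies. ∎

## 8. Conclusions

We have proved that stable laminar flow past a large impenetrable object ends when the flow becomes locally sonic. For a sphere, this replaces the numerical extrapolation of [1] by an exact characterization of the limit points of the critical velocity. The result holds for every smooth shape, and it shows that roughness of small relative height can reduce the critical velocity as far as we please.

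Two limitations remain. First, we have not proved $v_-=v_+$. This is a question about classical potential flow, and equality holds unless such flows persist over an interval of speeds beyond the first sonic one. When equality holds, $v_c(R)$ converges to the common value. Second, the theorem concerns the laminar branch. It does not describe its merger with the vortex ring solutions, or exclude other stationary states such as the wakes reported numerically in [16].
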